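# Interaction-independent bound and sharp scaling law for the excitation of a trapped quantum gas by a strong oscillatory pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particles bound in a one-dimensional Gaussian well and driven by a pulse of amplitude $F$ that contains $n$ cycles in a fixed time. Mean-field simulations indicate that a large $n$ suppresses their escape. We prove this effect, determine its rate, and extend it beyond mean field. For $F\le n^2$, the energy absorbed per particle is at most $C(F^2n^{-6}+F^4n^{-8})$, with an explicit $C$ independent of the particle number and the interaction strength. The bound holds for the Gross-Pitaevskii equation and for the exact dynamics of bosons or fermions with contact or soft-Coulomb repulsion. For a bound Bose gas it also controls the escaped fraction at all later times. Both terms are sharp: we derive the exact mean-field asymptotics and prove that neither coefficient vanishes. We also show that cycle averaging of the mean-field equation has an error $O(1/n)$ that is uniform in $F$. The suppression ends at $F\sim n^2$, an amplitude-independent plateau follows, and the well is emptied for $F\gg n^3$.

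## I. Introduction

Trapped ultracold atoms under a time-dependent force obey the same equations as bound electrons in a laser field, on time scales slow enough to image [1–3]. One phenomenon accessible in this way is the survival of a bound state in a strong, rapidly oscillating field. It is usually explained by the cycle-averaged Kramers-Henneberger (KH) potential [4] and its extension to pulse envelopes [5]. Stabilization of Bose-Einstein condensates (BECs) was predicted in Ref. [6] and recently observed by Dardia et al. [7], whose measurements and simulations indicate that it does not rely on interactions. Ma, Li, Jin and Hao [8] solved the Gross-Pitaevskii equation (GPE) numerically for a Gaussian well and a $\sin^2$ pulse. They found that stronger driving or repulsion promotes escape, while a large cycle number suppresses it.

Rigorous results cover only parts of this problem. Fring, Kostrykin and Schrader [9] bounded single-particle ionization probabilities and identified the net momentum and displacement of the pulse as the decisive quantities at large amplitude; see also Refs. [10, 11]. Antonelli et al. [12] proved KH averaging for a nonlinear Schrödinger equation at fixed quiver amplitude. The many-body heating bounds of Ref. [13] require a bounded local energy, which a continuum gas does not have. To our knowledge, none of the earlier work gives the rate of the suppression in an interacting gas, or an estimate uniform in particle number, coupling or field amplitude.

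In this paper we obtain such results for the model of Ref. [8] and for its many-body version. The main step is to use the variational principle to bound the energy absorption rate by the square root of the energy already absorbed. This requires neither an excitation gap nor weak interactions. All results are analytical.

Section II introduces the model and the moving frame. Section III gives the bound on the absorbed energy and the escaped fraction. Section IV shows that it is sharp. Section V treats arbitrary amplitudes, and Section VI concludes.

## II. Model and Analytical Methods

With $\hbar=m=1$, the GPE reads

$$
i\partial_t\psi=\left[h_0+xE(t)+g|\psi|^2\right]\psi,\qquad h_0=-\tfrac12\partial_x^2+V,\qquad V=-V_0e^{-x^2/2r_0^2},\tag{1}
$$

where $g\ge0$ and $\|\psi\|_2=1$. The pulse acts for $0\le t\le T$ and has the form

$$
E(t)=F\,S(t)\sin\omega t,\qquad S(t)=\sin^2\frac{\nu t}{2},\qquad \nu=\frac{2\pi}{T},\qquad \omega=n\nu .
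$$

Here $F>0$, $T$ is fixed, and the integer $n\ge2$ is the cycle number $n_c$ of Ref. [8]. That work uses $V_0=10$, $r_0=2$ and $T=8\pi$.

We also consider $N$ bosons or fermions with Hamiltonian

$$
H(t)=\sum_{i}\left[h_0^{(i)}+x_iE(t)\right]+\sum_{i<j}\left[\gamma\,\delta(x_i-x_j)+w(x_i-x_j)\right],\tag{2}
$$

where $w(x)=c/\sqrt{x^2+d^2}$, $\gamma,c\ge0$ and $d>0$. Bosons with $c=0$ form the *contact Bose gas*, for which we put $g=(N-1)\gamma$. Fermions with $\gamma=0$ are the usual one-dimensional model of electrons.

In both models $\rho$, $j$, $K$ and $U$ denote the density, current, kinetic energy and interaction energy, all per particle. For the GPE, $U=\frac g2\int\rho^2$. The field-free energy is $\mathcal E=K+U+\int V\rho$. Its infimum $e_0$ satisfies $e_0\le0$, since the particles can be spread out. We define

$$
\Delta=\mathcal E-e_0,\qquad \sigma=\sqrt{2\Delta}.
$$

All states have finite energy. For $N$ particles, a one-body transformation is applied to every coordinate.

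### A. Ground State and Binding Energy

Let $\chi^2$ be a normalized Gaussian of variance $\ell^2$. Maximizing $-\langle\chi,h_0\chi\rangle-g\|\chi\|_\infty^2$ over $\ell$ defines

$$
I(g)=\sup_{\ell>0}\left[\frac{V_0r_0}{\sqrt{r_0^2+\ell^2}}-\frac1{8\ell^2}-\frac{g}{\sqrt{2\pi}\,\ell}\right].\tag{3}
$$

Taking $\ell$ large shows that $I>0$ when $g<g_*=\sqrt{2\pi}V_0r_0$. For the well of Ref. [8], $g_*\approx50$, and $\ell=1.5$ gives $I(10)>5.28$. In the rest of this subsection $g<g_*$.

By weak lower semicontinuity, the GPE energy has a nonzero minimizer $\phi\ge0$ on the ball $\|\phi\|_2\le1$. It solves $h_\phi\phi=\mu\phi$ with $h_\phi=h_0+g\phi^2$, and $\mu=0$ if $\|\phi\|_2<1$. A positive eigenfunction lies at the bottom of the spectrum, so the trial function $\chi$ gives $\mu\le-I<0$. Hence $\phi$ is normalized and decays exponentially with all its derivatives. For any normalized $\psi$,

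$$
\Delta[\psi]=\langle\psi,(h_\phi-\mu)\psi\rangle+\frac g2\int(|\psi|^2-\phi^2)^2 .\tag{4}
$$

Thus $\phi$ is unique up to a phase, and therefore even.

For the contact Bose gas, let $E_M$ be the lowest energy of $M$ particles at fixed $\gamma$. It equals the infimum without any symmetry restriction, so we may add one particle in the state $\chi$. This gives

$$
E_{M+1}\le E_M-I\qquad(0\le M\le N-1),\tag{5}
$$

and a ground state exists by the HVZ theorem [14].

### B. Transformation to the Moving Frame

Let $\ddot q=-E$. The KH substitution $\psi(x,t)=e^{i(\dot qx+\theta)}u(x-q,t)$, with $\dot\theta=-\dot q^2/2$, removes the field and replaces $V(x)$ by $V(x+q(t))$. It leaves the interactions unchanged. Below, $\theta$ denotes any irrelevant global phase.

One solution is

$$
\xi(t)=\frac F2\left[\frac{\sin\omega t}{\omega^2}-\frac{\sin(\omega+\nu)t}{2(\omega+\nu)^2}-\frac{\sin(\omega-\nu)t}{2(\omega-\nu)^2}\right].\tag{6}
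$$

It satisfies $\xi(0)=\xi(T)=0$ and $\dot\xi(0)=\dot\xi(T)=-v$. The drift velocity $v$, the quiver amplitude $a$ and the net displacement $D$ are

$$
v=\frac{F}{2\nu n(n^2-1)},\qquad a=\frac F{\omega^2},\qquad D=vT .
$$

Note that $v$ is of order $a/n$. In the frame $q=\xi$ the pulse begins and ends with a kick:

$$
u(0)=e^{ivx}\psi(0),\qquad \psi(T)=e^{i\theta}e^{-ivx}u(T).\tag{7}
$$

We also need $\eta(t)=\int_0^t\xi$, which vanishes at $0$ and $T$. Put

$$
\tilde a=\frac F{(\omega-\nu)^2},\qquad b=\frac F{(\omega-\nu)^3}.
$$

The three sines in $\xi$ have amplitudes at most $\tilde a/2,\ \tilde a/4,\ \tilde a/4$. The three cosines in $\eta$ have amplitudes at most $b/2,\ b/4,\ b/4$. The constant term of $\eta$ has magnitude

$$
\frac F{4\nu^3}\left[(n+1)^{-3}+(n-1)^{-3}-2n^{-3}\right],
$$

which is at most $b/4$ and is $O(Fn^{-5})$. Parseval's identity and the Cauchy-Schwarz inequality give

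$$
\int_0^T\xi^2\le\frac{3T\tilde a^2}{16},\qquad \int_0^T\eta^2\le\frac{Tb^2}4,\qquad \int_0^T|\eta|\le\frac{Tb}2 .\tag{8}
$$

## III. Absorbed Energy and Escaped Fraction

We define the escaped fraction as

$$
P_{\rm esc}=\lim_{R\to\infty}\ \sup_{t\ge T}\int_{|x|>R}\rho(x,t)\,dx .
$$

It counts every particle that gets arbitrarily far from the well at any time after the pulse. We also introduce three constants that depend only on the well:

$$
k=\frac{V_0}{r_0^2},\qquad \kappa=\frac{\sqrt2\,k}{r_0},\qquad \Lambda^2=9k^3+\frac{6k^2}{r_0^4}.
$$

**Result 1.** *For Eq. (1) with any $g\ge0$, and for Eq. (2) with any $N$, $\gamma$, $c$, $d$ and either statistics,*

$$
\sigma(T)\le v+e^{\kappa Tb/2}\left[\sigma(0)+v+T\left(\frac{\Lambda b}2+\frac{k\kappa b^2}4+\frac{3\kappa\tilde a^2}{32}\right)\right].\tag{9}
$$

*In particular, starting from a ground state with $F\le n^2$,*

$$
\Delta(T)\le C\left(\frac{F^2}{n^6}+\frac{F^4}{n^8}\right),\tag{10}
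$$

*where $C$ depends only on $V_0$, $r_0$ and $T$. For the GPE and the contact Bose gas with $g<g_*$,*

$$
P_{\rm esc}\le\Delta(T)/I(g).\tag{11}
$$

### A. Two Variational Inequalities

The first inequality is Bloch's phase-twist argument [15]. For a real function $\varphi$ with bounded derivative,

$$
\Delta[e^{i\lambda\varphi}u]=\Delta[u]+\lambda\int\varphi'j+\frac{\lambda^2}2\int\varphi'^2\rho\ \ge0
$$

for all real $\lambda$. Therefore

$$
\left|\int\varphi'j\right|\le\|\varphi'\|_\infty\,\sigma .\tag{12}
$$

In particular, a kick $e^{\pm ivx}$ raises $\sigma$ by at most $v$.

For the second inequality we deform space along the vector field $f=V''$. Let $\hat A=\frac12(f\hat p+\hat pf)$, and set

$$
G(\lambda)=\Delta[e^{-i\lambda\hat A}u]\ge0,\qquad \mathcal D[u]=G'(0).
$$

Appendix A shows that $|f|\le k$, $|f'|\le\kappa$, and

$$
G''\le\Lambda^2+4\kappa^2G\qquad\text{for all }\lambda .\tag{13}
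$$

The interactions do not appear in Eq. (13). They are nonnegative, so their second variation is controlled by the total energy.

We now use a variant of Glaeser's inequality [16]. Reversing $\lambda$ if necessary, assume $G'(0)<0$. As long as $G'<0$, Eq. (13) shows that $G'^2-2\Lambda^2G-4\kappa^2G^2$ is nondecreasing. Since $G\ge0$, either $G'$ reaches zero or it tends to zero along a sequence $\lambda\to\infty$. In both cases this expression is nonpositive at $\lambda=0$. With $G(0)=\sigma^2/2$ we obtain

$$
|\mathcal D[u]|\le\sigma\sqrt{\Lambda^2+\kappa^2\sigma^2}\le\sigma(\Lambda+\kappa\sigma).\tag{14}
$$

### B. Evolution of the Energy

In the frame $q=\xi$ the perturbation is

$$
\delta V=V(x+\xi)-V(x)=\xi V'+\mathcal R,\qquad |\mathcal R'|\le\kappa\xi^2/2 .
$$

The balance laws for energy, momentum and particle number are

$$
\frac{d\mathcal E[u]}{dt}=-\int\delta V'j,\qquad
\frac d{dt}\int fj=-\mathcal D[u]-\int f\,\delta V'\rho,\qquad
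\frac d{dt}\int f^2\rho=2\int ff'j .
$$

The second is Ehrenfest's relation for $\hat A$. It holds for finite-energy states, including with contact interactions, because $e^{-i\lambda\hat A}$ preserves $H^1$ and the energy form is differentiable in $\lambda$.

We remove the oscillating term $\xi V'$ by setting $\Phi=e^{i\eta V'}u$. Then $j_\Phi=j+\eta f\rho$, and

$$
\mathcal E[\Phi]=\mathcal E[u]+\eta\int fj+\frac{\eta^2}2\int f^2\rho,\qquad
\mathcal D[\Phi]=\mathcal D[u]-2\eta\int ff'j-\eta^2\int f^2f'\rho .
$$

The last identity follows from Eq. (A1). We differentiate $\mathcal E[\Phi]$ using $\dot\eta=\xi$ and $\delta V'=\xi f+\mathcal R'$. The terms $\xi\int fj$ and $\eta\xi\int f^2\rho$ cancel, leaving

$$
\frac{d\mathcal E[\Phi]}{dt}=-\eta\,\mathcal D[\Phi]-\int(\mathcal R'+\eta^2ff')\,j_\Phi .\tag{15}
$$

By Eqs. (12) and (14), each term on the right is bounded by a multiple of $\sigma[\Phi]$. The left side is $\frac12\,d\sigma[\Phi]^2/dt$, so

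$$
\frac{d\sigma[\Phi]}{dt}\le|\eta|\left(\Lambda+\kappa\,\sigma[\Phi]\right)+k\kappa\,\eta^2+\frac\kappa2\xi^2 .
$$

We have $\Phi=u$ at $t=0$ and $t=T$. Gronwall's inequality, Eq. (8) and the two kicks of Eq. (7) give Eq. (9). Equation (10) follows because $v$ and $b$ are $O(F/n^3)$ and $\tilde a=O(F/n^2)$.

### C. From Energy to Escape

Choose a smooth partition $\chi_{\rm in}^2+\chi_{\rm out}^2=1$, with $\chi_{\rm out}=0$ for $|x|<R/2$, $\chi_{\rm out}=1$ for $|x|>R$, and derivatives $O(1/R)$. Let $\epsilon_R$ denote state-independent errors that vanish as $R\to\infty$.

For the GPE, Eq. (4) and the IMS localization formula [14] give

$$
\Delta\ge|\mu|\int\chi_{\rm out}^2\,\rho-\epsilon_R .
$$

For the contact Bose gas we apply the partition to every coordinate. Consider a component with $l$ particles outside, and drop their kinetic energy and all interactions involving them. By Eq. (5), its energy is at least

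$$
E_{N-l}-N\epsilon_R\ge E_N+lI-N\epsilon_R .
$$

The mean of $l$ over the components is $N\int\chi_{\rm out}^2\rho$.

In both cases, therefore, $I\int_{|x|>R}\rho\le\Delta+\epsilon_R$. Since $\Delta$ is conserved after the pulse, Eq. (11) follows. This completes the proof of Result 1.

For the parameters of Ref. [8], $b=64F/(n-1)^3$ and $\tilde a=16F/(n-1)^2$. Starting from a ground state, Eq. (9) then gives

$$
\sigma(T)\le e^{23b}\left(151\,b+28\,b^2+4.2\,\tilde a^2\right).
$$

For example, at $F=1$ and $n=50$, less than $0.07\%$ of a contact Bose gas escapes, for every $N$ and every $g\le10$. Repulsion enters this guarantee only by lowering the binding energy $I(g)$. The numerical constants are generous, and the bound is not informative for the run $F=10$, $n=24$ of Ref. [8].

## IV. Exact High-Frequency Asymptotics

In this section and the next we take the GPE with $0\le g<g_*$ and $\psi(0)=\phi$. Constants may depend on $g$, $T$ and $V$, but never on $F$ or $n$.

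The Bogoliubov generator and its conserved quadratic energy are

$$
\mathcal Ly=-i\left[(h_\phi-\mu)y+2g\phi^2\,{\rm Re}\,y\right],\qquad
Q(y)=\langle y,(h_\phi-\mu)y\rangle+2g\int\phi^2({\rm Re}\,y)^2 .
$$

The real-linear group $e^{t\mathcal L}$ is a bounded perturbation of the free evolution on $H^1$, and it preserves Schwartz functions. Define

$$
Y_1=(e^{T\mathcal L}-1)(ix\phi),\qquad
Y_2=\frac14\int_0^TS(t)^2\,e^{(T-t)\mathcal L}(-iV''\phi)\,dt .
$$

**Result 2.** *As $a\to0$ and $n\to\infty$, at any relative rate,*

$$
\Delta(T)=\left(Av^2+Ba^4\right)\left[1+O\!\left(a+n^{-1}\right)\right],\tag{16}
$$

*where $A=Q(Y_1)$ and $B=Q(Y_2)$. For every $T>0$ and every $0\le g<g_*$, we have $0<A\le2$ and $B>0$.*

*For $g=0$ the same law holds for $P_{\rm esc}$, with the strictly positive coefficients $\|P_cY_1\|_2^2$ and $\|P_cY_2\|_2^2$. Here $P_c$ projects on the continuum of $h_0$.*

To derive this, write $u=e^{-i\mu t}(\phi+y)$ in the frame $q=\xi$, and put $\varepsilon=v+a^2$. All estimates are in $H^1$. We have $y(0)=ivx\phi+O(v^2)$ and

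$$
\dot y=\mathcal Ly-i\,\delta V(\phi+y)+O(\|y\|^2+\|y\|^3).
$$

Moreover $\delta V=\xi V'+\frac12\xi^2V''+O(a^3)$, uniformly together with its first derivative.

First consider the source $\xi\zeta_1$, where $\zeta_1=-iV'\phi$. Section II B gives $\eta=O(v)$ and $\int_0^t\eta=O(v/n)$. Two integrations by parts therefore yield

$$
\int_0^t\xi(t')\,e^{(t-t')\mathcal L}\zeta_1\,dt'=\eta(t)\zeta_1+O(v/n).
$$

Duhamel's formula now bounds $M=\sup_{t\le T}\|y\|$ by $C(\varepsilon+aM+M^2+M^3)$. For small $a$, continuity in time gives $M=O(\varepsilon)$. The term $\delta V\,y$ and the nonlinear terms thus contribute $O(\varepsilon a)$.

Next, Eq. (6) gives $\xi=aS\sin\omega t+O(a/n)$, so

$$
\tfrac12\xi^2=\tfrac14a^2S^2(1-\cos2\omega t)+O(a^2/n).
$$

After one integration by parts, the oscillating term contributes $O(a^2/n)$. Using $\eta(T)=0$ and applying the final kick, we find

$$
\psi(T)=e^{i\theta}\left[\phi+vY_1+a^2Y_2+O\!\left(\varepsilon(a+n^{-1})\right)\right].\tag{17}
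$$

By Eq. (4), $\Delta[\phi+y]=Q(y)+O(\|y\|^3)$ for small $y$ with $\phi+y$ normalized. Since $Y_1$ is odd and $Y_2$ is even, there is no cross term. Hence

$$
\Delta(T)=Av^2+Ba^4+O\!\left(\varepsilon^2(a+n^{-1})\right).
$$

We have $Q(ix\phi)=1/2$, and $\sqrt Q$ is a conserved seminorm, so $A\le2$. Appendix B proves $A,B>0$, which gives Eq. (16).

For $g=0$, the RAGE theorem [14] gives $P_{\rm esc}=\|P_c\psi(T)\|_2^2$. Equation (17) and Appendix B then give the last statement of Result 2.

Both powers in Eq. (10) are therefore optimal. The first comes from the two kicks at the ends of the pulse, and the second from the slow deformation of the averaged well. At fixed $F$ the first dominates. For the pulse of Ref. [8], $\Delta(T)\simeq4AF^2/n^6$, with a prefactor $4A\le8$ for every $g<g_*$.

## V. Evolution at Arbitrary Amplitude

We now use the frame $q=X(t)=\xi(t)+vt$. In it $u(0)=\phi$ and $\psi(x,T)=e^{i\theta}u(x-D,T)$. We separate slow and fast time by writing $X(t)=\mathcal X(t,\omega t)$, where

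$$
\mathcal X(t,\vartheta)=vt+{\rm Im}\left[Z(t)e^{i\vartheta}\right],\qquad
Z(t)=\frac a2\left[1-\frac{n^2e^{i\nu t}}{2(n+1)^2}-\frac{n^2e^{-i\nu t}}{2(n-1)^2}\right].
$$

Let $V_\alpha(x)=\frac1{2\pi}\int_0^{2\pi}V(x+\alpha\sin\vartheta)\,d\vartheta$ be the KH potential. The $\vartheta$-average of $V(x+\mathcal X)$ is $\bar V(x,t)=V_{|Z(t)|}(x+vt)$. Let $\bar u$, $u_a$ and $u_{\rm free}$ be the GPE solutions starting from $\phi$ in the potentials $\bar V$, $V_{aS(t)}$ and $0$, respectively.

**Result 3.** *For all $F>0$ and $n\ge2$,*

$$
\sup_{0\le t\le T}\|u(t)-\bar u(t)\|_2\le C/n,\tag{18}
$$

*with $C$ independent of $F$. Moreover, with a suitable phase $\theta$,*

$$
\|\psi(T)-e^{i\theta}u_a(T)\|_2\le C(1+a)/n,\tag{19}
$$

$$
\|\psi(T)-e^{i\theta}u_{\rm free}(\cdot-D,T)\|_2\le C\left(n^{-1}+a^{-1/2}\ln a\right)\quad(a\ge2),\tag{20}
$$

$$
\int_{|x|<D/2}\rho(x,T)\,dx\le C/D^2 .\tag{21}
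$$

### A. Uniform Averaging

All these potentials have gradients bounded by $\|V'\|_\infty$, so $d(K+U)/dt\le\|V'\|_\infty\sqrt{2K}$. Initially $K+U\le V_0$. Consequently

$$
\sqrt{2K(t)}\le\sqrt{2V_0}+\|V'\|_\infty t,\tag{22}
$$

and all the solutions are bounded in $H^1$ and $L^\infty$, independently of $F$ and $n$.

Suppose a bounded function $\tilde u$ solves the same GPE as one of these solutions, $u$, up to a residual $\mathfrak r$, and has the same initial value. Then $\frac d{dt}\|u-\tilde u\|_2\le C\|u-\tilde u\|_2+\|\mathfrak r\|_2$, so

$$
\|u(t)-\tilde u(t)\|_2\le C\int_0^T\|\mathfrak r\|_2\,dt .\tag{23}
$$

Define

$$
W(x,t)=\int_0^t\left[V(x+X(t'))-\bar V(x,t')\right]dt' .
$$

The key estimate is

$$
|\partial_x^mW|\le\frac{14\pi M_m}\omega,\qquad M_m=\int|V^{(m+1)}|\,dx,\qquad m=0,1,2.\tag{24}
$$

A pointwise bound on slow time derivatives would cost a factor of $a$, so we use total variation instead. At fixed $\vartheta$, $\partial_t\mathcal X$ is a constant plus a sinusoid of period $T$. Thus $\mathcal X$ has at most three monotone pieces on $[0,T]$. The variation in $t$ of $V^{(m)}(x+\mathcal X)$ is then at most $3M_m$, whatever the amplitude.

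Let $J(t,\vartheta)$ be $V^{(m)}(x+\mathcal X)$ minus its $\vartheta$-average. Then $|J|\le M_m$ and $\int_0^T|\partial_tJ|\,dt\le6M_m$. The primitive $\Gamma=\int_0^\vartheta J\,d\vartheta'$ is $2\pi$-periodic in $\vartheta$, and

$$
\omega\,\partial_x^mW=\Gamma(t,\omega t)-\int_0^t(\partial_t\Gamma)(t',\omega t')\,dt' .
$$

The first term is at most $2\pi M_m$. Since $|\partial_t\Gamma|\le\int_0^{2\pi}|\partial_tJ|\,d\vartheta'$, the second is at most $12\pi M_m$. This proves Eq. (24).

The function $\tilde u=e^{-iW}\bar u$ solves the equation for $u$ with a residual of modulus

$$
\left|iW'\bar u'+\tfrac12(iW''+W'^2)\bar u\right| .
$$

By Eqs. (22) and (24), its $L^2$ norm is $O(1/n)$. Equation (23) and $|W|\le C/n$ give Eq. (18).

### B. Plateau and Complete Depletion of the Well

We have $|Z-aS|+vt\le Ca/n$, so $\|\bar V-V_{aS}\|_\infty\le Ca/n$. Translation by $D=O(a/n)$ costs the same order, by Eq. (22). Together with Eqs. (18) and (23), this gives Eq. (19).

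For large $a$ we use an elementary fact: the angles whose sine or cosine lies in a given interval of length $\epsilon$ have measure $O(\sqrt\epsilon)$. Summing over unit intervals gives $\|V_\alpha\|_\infty\le C\min(1,\alpha^{-1/2})$.

Also ${\rm Re}\,Z=\frac a2(1-p\cos\nu t)$ for a constant $p\ge1$. The times with $|Z|<z$ therefore have measure at most $C\sqrt{z/a}$. It follows that

$$
\int_0^T\|\bar V\|_\infty\,dt\le C\int_0^1\min\left(T,\frac{C}{\lambda\sqrt a}\right)d\lambda\le C\,\frac{\ln a}{\sqrt a}\qquad(a\ge2).
$$

Equations (18) and (23) now give Eq. (20).

Finally, $\frac d{dt}\langle x^2\rangle^{1/2}\le\sqrt{2K}$, so Eq. (22) bounds the second moment of $u(T)$. The final state is $u(T)$ displaced by $D$, and Chebyshev's inequality gives Eq. (21). This completes the proof of Result 3.

For $a\to\infty$ the condensate does not return to its ground state. Indeed, the virial identity $d^2\langle x^2\rangle/dt^2=4K+2U>0$ makes $u_{\rm free}(T)$ strictly wider than $\phi$. The overlap $|\langle\phi,u_{\rm free}(\cdot-D,T)\rangle|$ is thus below one. It is continuous in $D$ and vanishes as $D\to\infty$, so its supremum is also below one.

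Results 2 and 3 give the following regimes as $n\to\infty$.

| Amplitude | State after the pulse |
|---|---|
| $F\ll n$ | $\Delta\simeq Av^2\propto F^2n^{-6}$ |
| $n\ll F\ll n^2$ | $\Delta\simeq Ba^4\propto F^4n^{-8}$ |
| $F\sim n^2$ | $u_a(T)$, which depends on $F$ and $n$ only through $a$ |
| $n^2\ll F\ll n^3$ | $u_{\rm free}(T)$; all level occupations become independent of $F$ and $n$ |
| $F\sim n^3$ | $u_{\rm free}(T)$ displaced by $D$ |
| $F\gg n^3$ | the total bound-state occupation at time $T$ tends to zero |

At $F=10$, the pulses of Ref. [8] with $n=2,4,12,24$ have $D\approx84,\ 8.4,\ 0.29,\ 0.036$. This is consistent with the sequence reported there, from removal of the whole cloud to almost complete return.

## VI. Conclusion

We have turned the numerically observed suppression of escape at high frequency into a quantitative theorem. The absorbed energy per particle obeys the explicit bound (9) for any particle number and any contact or soft-Coulomb repulsion. The cold-atom emulator and the one-dimensional electron model therefore satisfy the same estimate. The powers $F^2n^{-6}$ and $F^4n^{-8}$ are attained by the GPE at every $0\le g<g_*$. The amplitude-uniform estimate (18) then determines the high-frequency behavior at all larger fields.

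The matching lower bound is proved for the mean-field energy and for the noninteracting escape probability, but not for an interacting gas at finite $N$. The constants in Results 2 and 3 are not uniform in $g$ or $T$. We have not addressed the harmonic spectra of Ref. [8].

## Appendix A: Calculation of the Second Variation

For a weight $m(x)$, let $K_m$ and $U_m$ be the kinetic and contact energies with their densities multiplied by $m$, and let $P_m=\int m\rho$. The deformation acts on each coordinate as $\partial_\lambda=-f\partial_x-f'/2$. Integration by parts gives, in both models,

$$
\partial_\lambda K_m=K_{fm'-2f'm}+P_{(mf'')'/4},\qquad
\partial_\lambda U_m=U_{fm'-f'm},\qquad
\partial_\lambda P_m=P_{fm'} .
$$

The soft-Coulomb energy $U^w$ depends only on the positions, which move with velocity $f$. Hence

$$
G'=K_{-2f'}+U_{-f'}+P_{f'''/4+fV'}+\partial_\lambda U^w,\tag{A1}
$$

$$
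G''=K_{4f'^2-2ff''}+U_{f'^2-ff''}+P_{ff''''/4-(f'f'')'/2}+P_{f(fV')'}+\partial_\lambda^2U^w .\tag{A2}
$$

Only the first term of Eq. (A1) depends on the phase of the state.

With $s=x^2/r_0^2$ we have $f=k(1-s)e^{-s/2}$, so $|f|\le k$. The other weights satisfy

$$
\begin{aligned}
f'^2&=\frac{k^2}{r_0^2}\,s(s-3)^2e^{-s}\le\kappa^2,\\
4f'^2-2ff''&=\frac{k^2}{r_0^2}\,(2s^3-10s^2+18s+6)\,e^{-s}\le4\kappa^2,\\
|(ff')'|&=\frac{k^2}{r_0^2}\,|2s^3-13s^2+18s-3|\,e^{-s}\le2\kappa^2,\\
\tfrac14ff''''-\tfrac12(f'f'')'&=\frac{k^2}{4r_0^4}\,(-3s^4+34s^3-114s^2+102s-3)\,e^{-s}\le\frac{6k^2}{r_0^4},\\
f(fV')'&=k^3(1-s)(2s^2-5s+1)\,e^{-3s/2}\le k^3 .
\end{aligned}
$$

The first line follows by evaluating the maxima at $s=3\pm\sqrt6$. The last is immediate for $s\le1$. For $s>1$ it follows from $-2s^2+5s-1\le17/8$.

For the middle three lines, bound $e^s$ from below by its quartic Taylor polynomial. With both signs in the third line, they reduce to the positivity for $s\ge0$ of

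$$
\begin{gathered}
(2-10s+13s^2)+\tfrac13s^2(3-2s+s^2),\\
7(1-s)^2+\tfrac16s^2(48-8s+s^2),\qquad 1+s\left(22-11s+\tfrac83s^2\right)+\tfrac16s^4,\\
\left(\tfrac{27}4-\tfrac{39}2s+15s^2\right)+s^2\left(\tfrac{33}2-\tfrac{15}2s+s^2\right).
\end{gathered}
$$

Every quadratic trinomial displayed here has negative discriminant.

The contact weight obeys $f'^2-ff''\le\frac12(4f'^2-2ff'')\le4\kappa^2$. For the soft-Coulomb term we use $|xw'|\le w$ and $|x^2w''|\le2w$. Writing $f_i=f(x_i)$, each pair contributes

$$
w''\,(f_i-f_j)^2+w'\,(f_if_i'-f_jf_j')\le\left(2\|f'\|_\infty^2+\|(ff')'\|_\infty\right)w\le4\kappa^2w .
$$

Equation (A2) thus gives $G''\le4\kappa^2(K+U)+k^3+6k^2/r_0^4$. Since $K+U\le G+e_0+V_0\le G+V_0$ and $4\kappa^2V_0=8k^3$, Eq. (13) follows.

## Appendix B: Positivity of the Coefficients

We use the following case of Theorem 1 of Escauriaza, Kenig, Ponce and Vega [17]. Let $z\in C([0,1],L^2(\mathbb R))$ solve $\partial_tz=i(\partial_x^2+\mathcal V)z$. Suppose that the complex potential $\mathcal V(x,t)$ is bounded and that

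$$
\lim_{R\to\infty}\int_0^1\|\mathcal V(t)\|_{L^\infty(|x|>R)}\,dt=0 .
$$

If $e^{x^2/\beta^2}z$ belongs to $L^2$ at $t=0$ and $t=1$, with $\beta^2<2$, then $z\equiv0$.

Let $\zeta_1=-iV'\phi$ and $\zeta_2=-iV''\phi$. We first show that $e^{T\mathcal L}\zeta_j\ne\zeta_j$. Otherwise $z=e^{-i\mu t}e^{t\mathcal L}\zeta_j$ would satisfy $e^{x^2/4r_0^2}z\in L^2$ at every time $lT$, $l=0,1,2,\dots$. This function solves a linear Schrödinger equation with potential

$$
V+2g\phi^2+g\phi^2e^{-2i\mu t}\,\bar z/z,
$$

where $\bar z/z$ is set to zero at the zeros of $z$. The potential is bounded in modulus by $|V|+3g\phi^2$, which vanishes at infinity. Rescaling $[0,lT]$ to $[0,1]$ gives $\beta^2=8r_0^2/(lT)$, which is below $2$ for large $l$. The theorem forces $\zeta_j=0$, a contradiction.

Next, $Q(y)=0$ implies that $y$ is a multiple of $\phi$, purely imaginary if $g>0$. In every case $\mathcal Ly=0$.

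The stationary GPE and its derivative give $\mathcal L(ix\phi)=-\phi'$ and $\mathcal L(-\phi')=\zeta_1$. Therefore

$$
\mathcal L^2Y_1=(e^{T\mathcal L}-1)\zeta_1\ne0,
$$

and so $A>0$.

The function $S^2$ is annihilated by $\partial_t(\partial_t^2+\nu^2)(\partial_t^2+4\nu^2)$. At $t=0$ and $t=T$ it vanishes with its first three derivatives, and its fourth derivative equals $3\nu^4/2$. Five integrations by parts give

$$
(\mathcal L^2+\nu^2)(\mathcal L^2+4\nu^2)\,\mathcal LY_2=\frac{3\nu^4}8\,(e^{T\mathcal L}-1)\zeta_2\ne0,
$$

and so $B>0$.

Finally let $g=0$. Then $Y_1=m_1(h_0)\,x\phi$ and $Y_2=m_2(h_0)\,V''\phi$, where $m_1$ and $m_2$ are nonzero entire functions. Their zeros are isolated, and $h_0$ has no eigenvalue in $[0,\infty)$. Hence $P_cY_1=0$ or $P_cY_2=0$ would place $x\phi$ or $V''\phi$, respectively, in the span of the finitely many bound states. In the first case $V'\phi=(h_0-\mu)^2x\phi$ would lie in that span too.

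A nonzero combination of bound states has an exponential tail, because their decay rates are distinct. But $V'\phi$ and $V''\phi$ decay at least like a Gaussian. Both continuum coefficients are therefore positive.
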